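# A short proof of Koszulness for the graded algebras associated with Hecke symmetries

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a field $\Bbbk$ and a nonzero element $q\in\Bbbk$. A *Hecke symmetry* on a finite dimensional space $V$ is a solution $R\in\operatorname{End}V^{\otimes2}$ of the braid equation such that $(R-q)(R+1)=0$. It makes $V^{\otimes n}$ a left module over the Hecke algebra $\mathcal H_n$ of type $A_{n-1}$, the generator $T_j$ acting by $R$ on the factors $j$ and $j+1$.

Take a second Hecke symmetry $R'$ on a space $V'$, with the same $q$. Put $W=V'^*\otimes V$, and let $\mathcal R$ be the operator $(R'^*)^{-1}\otimes R$ on $W^{\otimes2}\cong(V'^{\otimes2})^*\otimes V^{\otimes2}$. Phùng Hô Hai [10] attached to the pair two quadratic quotients of the tensor algebra:

$$A(R',R)=\mathbb T(W)/(\operatorname{Im}(\mathcal R-1)),\qquad E(R',R)=\mathbb T(W)/(\operatorname{Ker}(\mathcal R-1)).$$

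For $R'=R$ the first is the Faddeev–Reshetikhin–Takhtajan bialgebra. For $V'=\Bbbk$ and $R'=q$ they are the $R$-symmetric algebra $\mathbb S(V,R)$ and the $R$-skewsymmetric algebra $\Lambda(V,R)$.

When the Hecke algebras are semisimple, Koszulness of these algebras goes back to Gurevich [8] and Hai [9], [10]. Skryabin [14] showed that it can fail at roots of 1, and found a condition which restores it. Call an $\mathcal H_n$-module *monomial* if it is a finite direct sum of modules induced from 1-dimensional representations of parabolic subalgebras. The condition, stated in [14] for each indecomposable summand separately, is the following.

**The 1-dimensional source condition.** *For every $n>0$ the $\mathcal H_n$-module $V^{\otimes n}$ is a direct summand of a monomial module.*

Our purpose is to give a short proof of the main Koszulness theorem [14, Th. 6.2]. We write $h_A$ for the Hilbert series of $A$.

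**Theorem 3.2.** *If the 1-dimensional source condition holds for $R$ and for $R'$, then $A(R',R)$ and $E(R',R)$ are Koszul algebras, and $h_{A(R',R)}(t)\,h_{E(R',R)}(-t)=1$.*

The only earlier proof known to us which covers roots of 1 is that of [14]. It filters a tensor product of two induced modules by the sum $\ell(x)+\ell(y)$ of the lengths of basis elements. Some relations remain binomial in the associated graded space. To handle them, an action of the 0-Hecke algebra is constructed, and its braid relations are verified case by case. A contracting homotopy and several dimension counts, with a separate treatment of $q=-1$, complete the argument.

We use the bar complex in place of the Koszul complex, and filter it by $2\ell(x)+\ell(y)$. All relations then become monomial, and the associated graded complex is a direct sum of cochain complexes of simplices. The only computation is a double application of the Mackey formula, and none of the steps just listed is needed.

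This way of filtering a bar complex is taken from Priddy's proof that PBW algebras are Koszul [13]. Hai used Priddy's theorem in the semisimple case, together with a reduction to direct summands of Hecke algebra modules; that reduction is also made in [14] and here. For the Hilbert series we keep the deformation argument of [14, Lemma 1.2], which is reproved below.

**Theorem 4.2.** *Let $n>0$ be such that $\dim E_n(R',R)=1$ and $E_{n+1}(R',R)=0$. Then $E(R',R)$ is Frobenius. If, in addition, the 1-dimensional source condition holds for $R$ and for $R'$, then $A(R',R)$ is Gorenstein of global dimension $n$.*

Here *Gorenstein* means that $\operatorname{Ext}^\bullet_A(\Bbbk,A)$ has dimension 1. In [14, Th. 6.6] both conclusions are obtained under the stronger *trivial source condition*, in which only trivial representations may be induced. Skryabin later removed that condition for the Frobenius property of $\Lambda(V,R)$ [15], by an argument which uses the Hecke relation. We use instead the braided coproduct. Its relevance was noticed by Abella and Andruskiewitsch [1], and finite dimensional braided Hopf algebras are known to be Frobenius in the rigid setting [6]. Our argument adapts the usual computation with an integral so as to avoid rigidity. It may be compared with [15, Lemmas 2.3, 2.4].

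Taking $V'=\Bbbk$ and $R'=q$ in the two theorems gives Theorems 3.1 and 4.5 of [14]. The monoidal equivalence theorem of that paper is independent of these results and is not considered here. No result of [14] is used in our proofs.

## 1. Monomial modules

Fix $n>0$, and put $I=\{1,\dots,n-1\}$. The algebra $\mathcal H=\mathcal H_n$ has generators $T_j$, $j\in I$, subject to the braid relations and to $(T_j-q)(T_j+1)=0$. Its standard basis is $\{T_d\mid d\in\mathfrak S_n\}$. For $J\subset I$ let $\mathcal H_J$ be generated by the $T_j$ with $j\in J$, and $\mathfrak S_J$ by the transpositions $\tau_j=(j,j+1)$ with $j\in J$. We regard every left $\mathcal H$-module also as a right module, and conversely, by the rule $xT_j=T_jx$.

Up to the end of Lemma 1.1 we allow the ground ring to be any integral domain $O$ in which the parameter $q$ is invertible.

Let $P$ be a monomial module. Each of its summands $\mathcal H\otimes_{\mathcal H_L}O(\chi)$ has a basis of elements $x=T_d\otimes1$, where $d$ runs over the shortest representatives of the cosets $d\mathfrak S_L$. Denote by $X$ the union of these bases, and put $\ell(x)=\ell(d)$.

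By Deodhar's lemma [7, 2.1.2], either $\tau_jd$ is again a shortest representative, or $\tau_jd=d\tau_l$ with $l\in L$. Thus, for each $j\in I$, the set $X$ is divided into pairs $\{x^-,x^+\}$ with

$$\ell(x^+)=\ell(x^-)+1,\qquad T_jx^-=x^+,\qquad T_jx^+=(q-1)x^++qx^-,\tag{1}$$

and singletons $\{x\}$ with $T_jx=\varepsilon_j(x)x$, where $\varepsilon_j(x)=\chi(T_l)$. Let $D(x)$ be the set of those $j$ for which $x$ is the longer member of a pair, and $F(x)$ the set of those $j$ for which $x$ is a singleton.

Formulas (1) show that every $T_j$ is selfadjoint for the form $\langle x,y\rangle=q^{\ell(x)}\delta_{xy}$. This form therefore gives an isomorphism of $\mathcal H$-modules

$$P\cong P^*.\tag{2}$$

The Mackey formula [3, Th. 2.7] for the restriction of $P$ to $\mathcal H_J$ reads

$$P\cong\bigoplus_{x\in X,\ J\cap D(x)=\varnothing}\mathcal H_J\otimes_{\mathcal H_{J\cap F(x)}}Ox,\tag{3}$$

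where $h\otimes x$ corresponds to $hx$. It holds over any $O$. Indeed, the elements $x=T_d\otimes1$ occurring in (3) are those for which $d$ is shortest in $\mathfrak S_Jd\mathfrak S_L$, and then $\mathfrak S_J\cap d\mathfrak S_Ld^{-1}=\mathfrak S_{J\cap F(x)}$. The basis elements belonging to this double coset span $\mathcal H_Jx$, which thus has the same rank as the induced module mapping onto it.

For $x,y\in X$ put

$$D(x,y)=D(x)\ \cup\ \bigl(F(x)\cap D(y)\bigr)\ \cup\ \{j\in F(x)\cap F(y)\mid\varepsilon_j(x)\ne\varepsilon_j(y)\},$$

and call $2\ell(x)+\ell(y)$ the *weight* of $x\otimes y$. We assume that

$$\text{each difference }\varepsilon_j(x)-\varepsilon_j(y)\text{ is zero or invertible in }O.\tag{4}$$

Over a field this is automatic.

**Lemma 1.1.** *For every $J\subset I$ the following hold in $P\otimes_{\mathcal H_J}P$.*

(i) *The elements $x\otimes y$ with $J\cap D(x,y)=\varnothing$ form a basis.*

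(ii) *If $J\cap D(x,y)\neq\varnothing$, then $x\otimes y$ is a linear combination of elements $x'\otimes y'$ of smaller weight.*

*Proof.* (i) Apply the right-hand version of (3) to the first factor. Then apply (3) to the second factor, with $J\cap F(x)$ in place of $J$. We get

$$P\otimes_{\mathcal H_J}P\cong\bigoplus_x\,Ox\otimes_{\mathcal H_{J\cap F(x)}}P\cong\bigoplus_{x,y}\,Ox\otimes_{\mathcal H_{J\cap F(x)\cap F(y)}}Oy,$$

the sums being restricted by $J\cap D(x)=\varnothing$ and $J\cap F(x)\cap D(y)=\varnothing$. By (4), the summand indexed by $x,y$ is free on $x\otimes y$ if $\varepsilon_j(x)=\varepsilon_j(y)$ for all $j\in J\cap F(x)\cap F(y)$, and is zero otherwise.

(ii) Take $j\in J\cap D(x,y)$. If $j\in D(x)$, then $x=x^-T_j$ and $x\otimes y=x^-\otimes T_jy$. The first length has dropped by 1, while $T_jy$ involves only basis elements of length at most $\ell(y)+1$. So the weight drops. If $j\in F(x)\cap D(y)$, then $y=T_jy^-$ and $x\otimes y=\varepsilon_j(x)\,x\otimes y^-$. In the remaining case $(\varepsilon_j(x)-\varepsilon_j(y))\,x\otimes y=0$, whence $x\otimes y=0$. $\square$

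For $J=I$ this is a version of the double coset basis known for $q$-Schur superalgebras [5]. From now on the ground ring is again $\Bbbk$. The next lemma is not needed for Koszulness; it serves to compare Hilbert series.

**Lemma 1.2.** *If $M$ and $N$ are direct summands of monomial modules, then*

$$\dim\operatorname{Hom}_{\mathcal H}(M,N)=\dim\operatorname{Hom}_{\mathcal H}(N,M).$$

*Proof.* Write $M=eP$ and $N=fP$, where $P$ is monomial and $e,f$ are idempotents of $S=\operatorname{End}_{\mathcal H}P$. Then $\operatorname{Hom}_{\mathcal H}(M,N)\cong fSe$.

Let $O=\Bbbk[[z]]$, and let $\hat{\mathcal H}$ be the Hecke algebra over $O$ with parameter $q+z$. A 1-dimensional representation of $\mathcal H_L$ takes values in $\{-1,q\}$ on the generators, with equal values on adjacent generators. Lift it to $O$ by keeping each value $-1$ and replacing each other value by $q+z$. This produces a monomial $\hat{\mathcal H}$-module $\hat P$ with $\hat P/z\hat P=P$. Condition (4) holds, because the value $q+z$ occurs only when $q\ne-1$.

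By Lemma 1.1 the $O$-module $\hat P\otimes_{\hat{\mathcal H}}\hat P$ is free, so taking its dual commutes with reduction modulo $z$. By (2) its dual is $\hat S=\operatorname{End}_{\hat{\mathcal H}}\hat P$, while the dual of its reduction $P\otimes_{\mathcal H}P$ is $S$. Hence the natural map $\hat S/z\hat S\to S$ is an isomorphism.

Since $O$ is complete, $e$ and $f$ lift to idempotents $\hat e,\hat f\in\hat S$ [2, §6]. The $O$-module $\hat f\hat S\hat e$ is a direct summand of $\hat S$ with reduction $fSe$. Extending scalars to the fraction field $K$ of $O$, we obtain

$$\dim fSe=\operatorname{rank}\hat f\hat S\hat e=\dim_K\operatorname{Hom}_{\hat{\mathcal H}_K}(\hat e\hat P_K,\hat f\hat P_K).$$

The algebra $\hat{\mathcal H}_K$ is semisimple, as $q+z$ is neither zero nor a root of 1 [4, Th. 4.3]. So the last dimension is symmetric in $\hat e$ and $\hat f$. $\square$

## 2. A complex associated with two modules

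For a right $\mathcal H$-module $N$ and a left $\mathcal H$-module $M$ put

$$C^i(N,M)=\bigoplus_{J\subset I,\ |J|=i}N\otimes_{\mathcal H_J}M.$$

Writing $(u\otimes v)_J$ for the image of $u\otimes v$ in the summand indexed by $J$, define a differential by

$$\partial(u\otimes v)_J=\sum_{j\in I\smallsetminus J}(-1)^{s(j,J)}(u\otimes v)_{J\cup\{j\}},\qquad s(j,J)=\#\{k\in I\smallsetminus J\mid k<j\}.$$

For $N=M=\mathcal H$ this is, up to signs, the two-sided Coxeter complex of Linckelmann and Schroll [11].

**Proposition 2.1.** *If $M$ and $N$ are direct summands of monomial modules, then $C^\bullet(N,M)$ has no cohomology in positive degrees.*

*Proof.* The complex is additive in each argument, so we may assume that $N=M=P$ is monomial. Let $C_w$ be the subcomplex spanned by all $(x\otimes y)_J$ with $x\otimes y$ of weight at most $w$. These subcomplexes form a finite filtration, and it suffices to prove the assertion for each quotient $C_w/C_{w-1}$.

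By Lemma 1.1(ii) and induction on the weight, $C_w$ is spanned by those of its generators for which $J\cap D(x,y)=\varnothing$. They are linearly independent by Lemma 1.1(i). Hence $C_w/C_{w-1}$ has a basis of elements $(x\otimes y)_J$, where $x\otimes y$ has weight $w$ and $J\subset I\smallsetminus D(x,y)$. The terms of $\partial(x\otimes y)_J$ with $j\in D(x,y)$ vanish in this quotient, again by Lemma 1.1(ii). So $C_w/C_{w-1}$ is a direct sum of subcomplexes, one for each pair $x,y$ of weight $w$.

Fix such a pair, and put $G=I\smallsetminus D(x,y)$. Its subcomplex has a basis indexed by all subsets $J\subset G$. Since $s(j,J)=j-1-\#\{k\in J\mid k<j\}$, it is the exterior algebra on generators $e_j$, $j\in G$, with differential given by left multiplication by $\sum_{j\in G}(-1)^{j-1}e_j$. This complex is exact if $G\ne\varnothing$, and is concentrated in degree 0 if $G=\varnothing$. $\square$

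## 3. Koszulness and the Hilbert series

We recall the standard facts to be used [12, Ch. 2]. Let $A$ be a quadratic algebra with $\dim A_1<\infty$. The part of internal degree $n>0$ of its bar complex has the terms

$$B_p^{(n)}(A)=\bigoplus_{n_1+\dots+n_p=n,\ n_i>0}A_{n_1}\otimes\dots\otimes A_{n_p},\qquad1\le p\le n.$$

The differential is $\sum_{r=1}^{p-1}(-1)^{r-1}\mu_r$, where $\mu_r$ multiplies the factors $r$ and $r+1$. The homology is $\operatorname{Tor}^A_p(\Bbbk,\Bbbk)_n$, and $A$ is Koszul if and only if this vanishes whenever $p<n$. In that case the quadratic dual $A^!$ is Koszul too, and $h_A(t)\,h_{A^!}(-t)=1$.

**Lemma 3.1.** *Put $A=A(R',R)$, $M=V^{\otimes n}$ and $N=(V'^{\otimes n})^*$. Then*

(i) *$B^{(n)}_p(A)\cong C^{n-p}(N,M)$, compatibly with the differentials;*

(ii) *$A_n^*\cong\operatorname{Hom}_{\mathcal H_n}(V^{\otimes n},V'^{\otimes n})$;*

(iii) *$E(R',R)\cong A(R,R')^!$.*

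*Proof.* Identify $W^{\otimes n}$ with $N\otimes M$. The operator $\mathcal R_j$, given by $\mathcal R$ on the factors $j$ and $j+1$, sends $u\otimes v$ to $uT_j^{-1}\otimes T_jv$. Thus $\operatorname{Im}(\mathcal R_j-1)$ is spanned by the elements $u\otimes T_jv-uT_j\otimes v$.

Given $n_1,\dots,n_p$, let $J$ be the complement in $I$ of the set of partial sums $n_1+\dots+n_r$, $0<r<p$. Then $|J|=n-p$, and

$$A_{n_1}\otimes\dots\otimes A_{n_p}=W^{\otimes n}\Big/\sum_{j\in J}\operatorname{Im}(\mathcal R_j-1)=N\otimes_{\mathcal H_J}M.$$

The map $\mu_r$ is the canonical surjection onto $N\otimes_{\mathcal H_{J\cup\{j\}}}M$ for $j=n_1+\dots+n_r$, and $s(j,J)=r-1$. This proves (i). For $p=1$ we get $A_n=N\otimes_{\mathcal H_n}M$, which gives (ii).

The relations of $A(R,R')$ are the image of $1\otimes R'-R^*\otimes1$ on $(V^{\otimes2})^*\otimes V'^{\otimes2}$. Their annihilator in the dual space $W^{\otimes2}$ is the kernel of $R'^*\otimes1-1\otimes R$, that is, $\operatorname{Ker}(\mathcal R-1)$. This proves (iii). $\square$

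**Theorem 3.2.** *If the 1-dimensional source condition holds for $R$ and for $R'$, then $A(R',R)$ and $E(R',R)$ are Koszul algebras, and $h_{A(R',R)}(t)\,h_{E(R',R)}(-t)=1$.*

*Proof.* By the hypothesis and (2), both $V^{\otimes n}$ and $(V'^{\otimes n})^*$ are direct summands of monomial modules. Proposition 2.1 and Lemma 3.1(i) show that $A(R',R)$ is Koszul. By symmetry so is $A(R,R')$, and hence so is its quadratic dual $E(R',R)$. Moreover,

$$h_{A(R,R')}(t)\,h_{E(R',R)}(-t)=1.$$

Finally, $h_{A(R,R')}=h_{A(R',R)}$ by Lemmas 3.1(ii) and 1.2. $\square$

## 4. The Frobenius and Gorenstein properties

The Frobenius property depends only on the braid equation.

**Proposition 4.1.** *Let $W$ be a finite dimensional space, $c\in\operatorname{End}W^{\otimes2}$ an invertible solution of the braid equation, and $E=\mathbb T(W)/(\operatorname{Ker}(1+c))$. If $\dim E_n=1$ and $E_{n+1}=0$, then the multiplication pairings $E_k\times E_{n-k}\to E_n$ are nondegenerate. In other words, $E$ is Frobenius.*

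*Proof.* We first recall the usual braided coproduct. Let $c_j$ be $c$ acting on the factors $j$ and $j+1$, and consider the bijections

$$c_{k,m}=(c_m\cdots c_1)(c_{m+1}\cdots c_2)\cdots(c_{m+k-1}\cdots c_k):\ W^{\otimes k}\otimes W^{\otimes m}\to W^{\otimes m}\otimes W^{\otimes k},$$

with $c_{k,m}=1$ if $km=0$. The braid relations give $c_{k,m}c_j=c_{m+j}c_{k,m}$ for $j<k$, and $c_{k,m}c_{k+j}=c_jc_{k,m}$ for $j<m$. In each degree the ideal defining $E$ is the sum of the spaces $\operatorname{Ker}(1+c_j)$. Hence $c_{k,m}$ induces a bijection $E_k\otimes E_m\to E_m\otimes E_k$.

Make $E\otimes E$ a bigraded algebra by the rule

$$(a\otimes b)(a'\otimes b')=a\cdot c_{k,m}(b\otimes a')\cdot b',\qquad b\in E_k,\ a'\in E_m,$$

where $a$ multiplies the first tensor factor and $b'$ the second. Associativity follows from the identities $c_{k+l,m}=(c_{k,m}\otimes1)(1\otimes c_{l,m})$ and $c_{k,l+m}=(1\otimes c_{k,m})(c_{k,l}\otimes1)$.

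The homomorphism $\mathbb T(W)\to E\otimes E$ which takes $v\in W$ to $v\otimes1+1\otimes v$ sends $u\in W^{\otimes2}$ to $u\otimes1+(1+c)u+1\otimes u$. It kills $\operatorname{Ker}(1+c)$, and so induces a homomorphism $\Delta:E\to E\otimes E$.

Now take $0\ne\theta\in E_n$ and write

$$\omega=\Delta(\theta)=\sum_{k=0}^n\omega_k,\qquad\omega_k\in E_{n-k}\otimes E_k,\qquad\omega_0=\theta\otimes1.$$

For $v\in W$ we have $v\theta=0$, whence $(1\otimes v)\omega=-(v\otimes1)\omega$. It follows that

$$(1\otimes E_k)\,\omega\subset(E_k\otimes1)\,\omega\qquad\text{for all }k.\tag{5}$$

Indeed, this is trivial for $k=0$, and if it holds for $k$, then

$$(1\otimes E_{k+1})\,\omega=(1\otimes E_k)(W\otimes1)\,\omega\subset(W\otimes1)(1\otimes E_k)\,\omega\subset(E_{k+1}\otimes1)\,\omega.$$

For $0\le k\le n$, the components of bidegree $(n,k)$ in (5) give

$$c_{k,n}(E_k\otimes\theta)\subset(E_k\otimes1)\,\omega_k.$$

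The space on the left has dimension $\dim E_k$. Therefore the map $a\mapsto(a\otimes1)\omega_k$ is injective on $E_k$, and so $aE_{n-k}\ne0$ for every nonzero $a\in E_k$. As $\dim E_n=1$, this entails $\dim E_k\le\dim E_{n-k}$. Replacing $k$ by $n-k$ gives equality, and the pairings are nondegenerate. $\square$

**Theorem 4.2.** *Let $n>0$ be such that $\dim E_n(R',R)=1$ and $E_{n+1}(R',R)=0$. Then $E(R',R)$ is Frobenius. If, in addition, the 1-dimensional source condition holds for $R$ and for $R'$, then $A(R',R)$ is Gorenstein of global dimension $n$.*

*Proof.* The first assertion is Proposition 4.1 with $c=-\mathcal R$. Under the additional hypothesis, $A=A(R',R)$ is Koszul by Theorem 3.2, and

$$h_{A^!}(t)=h_A(-t)^{-1}=h_{E(R',R)}(t).$$

Thus $\dim A^!_n=1$ and $A^!_{n+1}=0$. Since $A^!\cong E(R,R')$ by Lemma 3.1(iii), the first assertion shows that $A^!$ is Frobenius. A Koszul algebra whose quadratic dual has top degree $n$ has global dimension $n$, and it is Gorenstein if and only if that dual is Frobenius [16, Prop. 5.10]. $\square$
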